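# CP-odd τ-decay asymmetries in ν_τ–nucleus strangeness and charm production beyond the impulse approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Charged-current $\nu_\tau$ reactions that create strangeness or charm can reveal CP-violating new physics (NP) through the $\tau$ spin. The pion asymmetry recently proposed for nuclear targets is known to vanish in the Standard Model (SM) only in the impulse approximation and without rescattering. We remove both approximations. We construct two asymmetries that vanish in the SM to all orders in the strong interaction, for any unpolarised nucleus and any neutrino spectrum, when the hadronic system is selected by its flavour alone or is not selected at all. One uses the sign of the pion impact parameter in $\tau\to\pi\nu_\tau$. The other uses $\tau\to\pi\pi^0\nu_\tau$ and requires only the beam direction and the two pion momenta. We obtain both analysing powers in closed form. For scalar couplings the signal is fixed exactly by the vector and axial parts of the SM structure-function combination $F_2-2xF_5$. Two solvable models show that the earlier asymmetry does acquire a SM value from rescattering, and that vetoing additional hadrons does not remove it. Photon exchange with the $\tau$ is neglected throughout.

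## I. Introduction

The couplings of the $\tau$ neutrino to quarks are poorly known, and they may contain CP-violating phases absent from the SM. A relative phase between the SM amplitude and a scalar or tensor one gives the produced $\tau$ a spin component $\mathcal P_{TT}$ normal to the lepton plane. Turning this into a test of CP is difficult for two reasons. The $\tau$ momentum is not measured, and the target is a nucleus, where strong phases can imitate weak ones.

Hernández, Nieves and Sobczyk addressed the first difficulty in $\nu_\tau n\to\Lambda_c\tau^-$ and $\bar\nu_\tau p\to\Lambda\tau^+$ [1]. They compared the rates for the decay pion to appear on either side of the plane of the neutrino and the baryon. In Ref. [2] they showed that this difference, $\Delta\sigma$, still vanishes in the SM for a nucleus with an arbitrary hole spectral function. Their proof assumes the impulse approximation and an undeflected baryon, and they left the effect of rescattering open. The question matters because their $\Lambda_c$ signals are below $0.5\%$. Moreover, distorted-wave calculations of $\nu_\mu$-induced nucleon knockout give an up–down asymmetry about the lepton plane within the SM [3].

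It has long been known that time reversal forbids such correlations when all hadronic states are summed over [4,5]. In particular, $\mathcal P_{TT}=0$ in inclusive SM neutrino scattering [5–7]. The same idea underlies proposed tests in inclusive $B$ decays [8]. To use it here, one must find the lepton plane without the help of the hadrons.

We draw on two techniques of $\tau$ polarimetry. One is the impact parameter [9]. The other is the orientation of the $\rho\to\pi\pi^0$ plane, weighted by the energy sharing between the pions [10]. The closest precedent for our use of the latter is the work of Hagiwara, Nojiri and Sakaki on $B\to D\tau\nu$ [11]. Their angles, however, are defined with the $D$ momentum and the rest frame of the lepton pair.

In this work we obtain CP tests that hold for arbitrary nuclear dynamics, including correlations, two-body currents, off-shell effects, meson production and rescattering. Our main result, Eq. (11), relates $\mathcal P_{TT}$ exactly to a quantity built only from the beam direction and two pion momenta. We also express the scalar signal through SM structure functions, and we calculate rescattering contributions to $\Delta\sigma$ in two models.

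Section II treats the $\tau$ polarisation, and Sec. III introduces the asymmetries. Antineutrinos are covered in Sec. IV. Section V deals with rescattering and imperfect event selection. Section VI gives magnitudes and the statistical cost, and Sec. VII contains our conclusions. The longer derivations are in three appendices.

## II. The $\nu_\tau A\to\tau^-X$ reaction for arbitrary nuclear dynamics

We use the Hamiltonian of Refs. [1,2],

$$
H=2\sqrt2\,G_FV_{cd}\sum_aC_aO_a+\text{h.c.}\tag{1}
$$

The ten operators $O_a$ are $(\bar c\gamma^\mu P_{\chi'}d)(\bar\tau\gamma_\mu P_\chi\nu)$, $(\bar cP_{\chi'}d)(\bar\tau P_\chi\nu)$ and $(\bar c\sigma^{\mu\nu}P_\chi d)(\bar\tau\sigma_{\mu\nu}P_\chi\nu)$, with $\chi,\chi'=L,R$. In the SM the $LL$ vector coefficient equals one and the rest vanish. We work to first order in $H$ and neglect photon exchange with the $\tau$. The hadronic dynamics is assumed to respect $C$, $P$ and $T$. The target is unpolarised and the $\tau$ decays as in the SM.

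Let $k$ and $k'$ be the neutrino and $\tau$ momenta, with $q=k-k'$ and $Q^2=-q^2$. We take $\hat z$ along $\vec k$ and $\hat y$ along $\vec k\times\vec k'$, so that $\vec k'=(k_T,0,k'_z)$. The neutrino energy is $E$, and $P=(M,\vec0)$, where $M$ is the nucleon mass.

An event selection assigns a weight $w_X$ to each outgoing hadronic state. It defines the operator $\Pi=\sum_Xw_X|X,\text{out}\rangle\langle X,\text{out}|$. For hadronic operators $B$ and $B'$ we write

$$
\langle\!\langle B^\dagger B'\rangle\!\rangle=\mathcal N\,\overline{\sum_A}\,\langle A|B^\dagger\,\Pi\,\delta^{(4)}(\hat P-P_A-q)\,B'|A\rangle .\tag{2}
$$

Here $\hat P$ is the hadronic four-momentum operator, $P_A$ is the target momentum, and the bar averages over the target spin. The positive constant $\mathcal N$ cancels in all asymmetries.

With $\mathcal M^a_\sigma=2\langle\tau(k',\sigma)|O_a(0)|\nu(k)\rangle$, the $\tau$ helicity density matrix is

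$$
\rho_{\sigma\sigma'}=\sum_{a,b}C_aC_b^*R^{ab}_{\sigma\sigma'}=\frac F2\big(1+\vec\sigma\cdot\vec{\mathcal P}\big)_{\sigma\sigma'},\qquad R^{ab}_{\sigma\sigma'}=\langle\!\langle\mathcal M^{b\dagger}_{\sigma'}\mathcal M^a_\sigma\rangle\!\rangle .\tag{3}
$$

The cross section is proportional to $F$, and $\mathcal P_{TT}=\mathcal P_y$. Our $\vec{\mathcal P}$ points along the mean spin. Both it and $q$ are opposite in sign to the corresponding quantities of Refs. [1,2].

We call a selection *flavour inclusive* if $w_X$ depends only on the flavour quantum numbers and total four-momentum of $X$. Examples are all events with charm $+1$, all events with strangeness $-1$, and all events without distinction. By completeness of the out states, $\Pi$ is then a function of conserved operators.

Consider the antiunitary operator $\Theta=R_y(\pi)T$, where $R_y(\pi)$ is a rotation by $\pi$ about $\hat y$. It reverses the $y$ component of every momentum and preserves helicities. It has the following properties.

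1. On a spin-1/2 particle at rest it acts as complex conjugation, and it commutes with boosts in the $xz$ plane. The lepton helicity states, taken with real two-component spinors, are therefore invariant.
2. Each $O_a(0)$ is rotationally invariant and, with real fermion masses, $T$ invariant. Thus $\Theta\mathcal M^a_\sigma\Theta^{-1}=\mathcal M^a_\sigma$, up to a phase common to all $a$ and $\sigma$.
3. It maps the spin multiplet of the target onto itself.
4. For a flavour-inclusive selection it commutes with $\Pi\,\delta^{(4)}(\hat P-P_A-q)$, because $P_A+q$ has no $y$ component.

Since $\langle A|B|A\rangle^*=\langle\Theta A|\Theta B\Theta^{-1}|\Theta A\rangle$, every $R^{ab}_{\sigma\sigma'}$ is real. This is the argument of Ref. [4], applied to one flavour sector and to all the operators in Eq. (1). It gives

$$
F\,\mathcal P_{TT}=-2\,\mathrm{Im}\,\rho_{+-}=-2\sum_{a,b}\mathrm{Im}(C_aC_b^*)\,R^{ab}_{+-}.\tag{4}
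$$

Hence $\mathcal P_{TT}$ is odd under $C_a\to C_a^*$, and it vanishes at every $k$ and $k'$ unless the coefficients have a relative phase. The two neutrino helicities add incoherently. So do different quark transitions, which populate different flavour sectors. The conclusion therefore holds for any mixture of them. Property 4 is not guaranteed if the selection refers to individual hadrons, because $\Theta$ turns out states into in states.

For scalar couplings and a left-handed beam, $\mathcal P_{TT}$ can be evaluated without a nuclear model. It is useful to do this for the larger class of *isotropic* selections, which are invariant under rotations and inversion in the target frame. These include exclusive channels and thresholds on hadron energies.

Let $V^\mu=\bar c\gamma^\mu d$ and $A^\mu=\bar c\gamma^\mu\gamma_5d$. Define $D_V$ by

$$
q_\mu\langle\!\langle V^{\mu\dagger}V^\nu\rangle\!\rangle=D_VP^\nu+(\text{a term along }q^\nu),\tag{5}
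$$

and define $D_A$ in the same way from $A^\mu$. With $C_{S,P}=C^S_{LL}\pm C^S_{RL}$, Appendix A gives

$$
F\,\mathcal P_{TT}=4MEk_T\,\mathrm{Im}\left[\frac{C_S^*D_V}{m_c-m_d}+\frac{C_P^*D_A}{m_c+m_d}+\frac{m_\tau}{Q^2}(D_V+D_A)\right].\tag{6}
$$

For a flavour-inclusive selection, $\Theta$ invariance makes $D_V$ and $D_A$ real, and the last term drops out. In the usual normalisation the SM tensor contains $[P^\mu P^\nu F_2+(P^\mu q^\nu+q^\mu P^\nu)F_5]/(P\cdot q)$. Therefore $D=F_2-2xF_5$, with $x=Q^2/(2P\cdot q)$, and

$$
F\,\mathcal P_{TT}=-4MEk_T\left[\mathrm{Im}\,C_S\frac{(F_2-2xF_5)_V}{m_c-m_d}+\mathrm{Im}\,C_P\frac{(F_2-2xF_5)_A}{m_c+m_d}\right].\tag{7}
$$

The combination $F_2-2xF_5$ measures the violation of the Albright–Jarlskog relation [12], which is known to be a quark-mass effect [13]. Equation (7) shows that the same quantity controls the scalar CP signal, from threshold to the deep-inelastic region. For $C^S_{LL}$ alone and $m_d\ll m_c$, only the sum of the vector and axial parts is needed. That sum enters the ordinary $\nu_\tau$ cross section.

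## III. CP-odd asymmetries without a hadronic reference plane

Let $\mathcal O$ be a function of the $\tau$ decay momenta and, possibly, the $\tau$ flight path. We require it to be invariant under rotations about the beam and odd under reflection in a plane containing the beam. Cuts that respect these symmetries may be included in $\mathcal O$.

For $\tau\to\pi\nu_\tau$, and for $\tau\to\pi\pi^0\nu_\tau$ through the vector form factor, the rest-frame decay density has the form $f(1+\vec a\cdot\vec{\mathcal P})$. Here $f$ is a scalar and $\vec a$ is a polar vector, both built from the decay momenta [14]. Under $y\to-y$ only the term $fa_y\mathcal P_y$ is odd. Consequently

$$
\langle\mathcal O\rangle=\big\langle\alpha_{\mathcal O}(k')\,\mathcal P_{TT}\big\rangle ,\tag{8}
$$

where $\alpha_{\mathcal O}$ is determined by the decay alone. The outer average runs over the selected events and the neutrino spectrum. By Eq. (4), every such observable vanishes in the SM for a flavour-inclusive sample. It remains to find observables with a useful $\alpha_{\mathcal O}$.

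The beam and a single momentum always lie in a plane, so one more vector is necessary. In $\tau^-\to\pi^-\nu_\tau$, let $\vec d$ join the production vertex to any point of the pion track, and set $b=\hat z\cdot(\vec d\times\vec p_\pi)$. The vector $\vec d$ is a positive multiple of $\vec k'$ plus a multiple of $\vec p_\pi$. Thus $b$ has the sign of $p_\pi^y$, which is unchanged by the boost to the $\tau$ rest frame. There the pion distribution is proportional to $1+\vec{\mathcal P}\cdot\hat p_\pi$, so

$$
A_\pi\equiv\frac{N(b>0)-N(b<0)}{N(b>0)+N(b<0)}=\frac12\langle\mathcal P_{TT}\rangle .\tag{9}
$$

Only the side on which the track passes the vertex is needed. For a free nucleon at rest, $A_\pi$ equals the $\Delta\sigma/\sigma$ of Ref. [1]. In a nucleus it retains the full analysing power $1/2$.

A detector that cannot resolve the impact parameter can use $\tau^-\to\pi^-(p_1)\pi^0(p_2)\nu_\tau$. Write $v^+=v^0+v^z$ for any four-vector, and set $h=p_1+p_2$ and $s=h^2$. Let $E_1^*$ and $p^*$ be the $\pi^-$ energy and momentum in the rest frame of the pair; both depend only on $s$. We define

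$$
\Omega=\frac1{p^{*2}}\left(\sqrt s\,\frac{p_1^+}{h^+}-E_1^*\right)\hat z\cdot(\vec p_2\times\vec p_1).\tag{10}
$$

For equal pion masses, the factor multiplying the triple product is $2\sqrt s\,(p_1^+-p_2^+)/[(s-4m_\pi^2)h^+]$. In Appendix B we show that, at fixed $s$,

$$
\boxed{\;\langle\Omega\rangle=\frac4{15}\,\frac{\sqrt r\,(1-r)}{1+2r}\;\langle k_T\,\mathcal P_{TT}\rangle ,\qquad r=\frac s{m_\tau^2}\;}\tag{11}
$$

The coefficient is $0.068$ at the $\rho$ mass. It does not depend on the $\tau$ energy, the $\tau$ angle or the other spin components, and no collinear expansion is involved. Measuring $\Omega$ requires neither the neutrino energy, nor the $\tau$ direction, nor any momentum from the nuclear vertex.

The two-pion decay also has a small isospin-violating scalar form factor, whose strong phase differs from that of the vector form factor. The definition (10) makes their interference cancel identically, so this phase cannot produce a false signal.

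Equations (4), (9) and (11) establish the result announced in the Introduction. Under the assumptions stated below Eq. (1), a nonzero $A_\pi$ or $\langle\Omega\rangle$ in a flavour-inclusive sample requires a CP-violating phase.

## IV. The $\bar\nu_\tau A\to\tau^+X$ reaction

The proof of Eq. (4) applies unchanged to antineutrinos. The spin-dependent part of the decay density changes sign for a $\tau^+$, so the right-hand sides of Eqs. (9) and (11) acquire a minus sign.

To adapt Eq. (6) to $u\to s$, write the operators in Eq. (1) with $\bar u\Gamma s$. A CP transformation maps the reaction onto $\nu_\tau\bar A\to\tau^-\bar X$ with conjugated coefficients. It reverses momenta and preserves spins, so it preserves $\mathcal P_{TT}$. It also equates the functions $D_{V,A}$ of the two reactions. Hence

$$
F\,\mathcal P_{TT}=4MEk_T\,\mathrm{Im}\left[-\frac{C_SD_V}{m_s-m_u}+\frac{C_PD_A}{m_s+m_u}+\frac{m_\tau}{Q^2}(D_V+D_A)\right].\tag{12}
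$$

The last term is again absent for a flavour-inclusive sample.

## V. Nuclear effects: rescattering and event selection

We now examine the asymmetry of Ref. [2], whose reference normal $\hat y'$ lies along $\vec p\,'\times\vec k$. Here $p'$ is the momentum of the detected baryon, of mass $M_Y$. For a $\tau^-$ with given momentum and polarisation four-vector $\mathcal P^\mu$, the pion asymmetry about this plane is (Appendix C)

$$
\frac{\Delta\sigma}\sigma=c_0+\frac{1-c_0^2}{2\sqrt{1+u^2}}\,\mathcal P^{y'},\qquad c_0=\frac u{\beta\sqrt{1+u^2}},\qquad u=\frac{k'^{\,y'}}{m_\tau},\tag{13}
$$

for $|c_0|\le1$, with $\beta=(m_\tau^2-m_\pi^2)/(m_\tau^2+m_\pi^2)$. The first term does not involve the spin. An average out-of-plane $\tau$ momentum of only $2$ MeV contributes about $0.1\%$ through it.

Two SM examples show that the average of Eq. (13) need not vanish. Both use a pointlike $V-A$ baryon current. We denote the baryon polar angle by $\theta'$ and define $\zeta=1/\beta-1/2\simeq0.51$. Numbers refer to $\Lambda_c$ production at $E=10$ GeV and a centre-of-mass angle of $90^\circ$. At that point $k_T=0.88$ GeV, $\sin\theta'=0.158$ and $p'\cdot k'=5.6\ \text{GeV}^2$.

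In the first example the baryon is produced on a nucleon at rest. It then scatters elastically, with a small momentum transfer $\vec\delta$ and analysing power $A_Y$. Define $\Delta_Y=\frac12\langle A_Y|\vec\delta|\rangle$, counting unscattered baryons as zero. To first order in $\vec\delta$,

$$
\frac{\Delta\sigma}\sigma=\frac{M_Y\Delta_Y}{p'\cdot k'}\left[\frac{m_\tau\cos\theta'}{2k_T}-\frac{\zeta E\sin\theta'}{m_\tau}\right]\simeq0.22\,\frac{\Delta_Y}{\text{GeV}} .\tag{14}
$$

The $\Lambda_c$ analysing power is unmeasured. As an illustration, suppose one third of the baryons scatter with $|\vec\delta|=300$ MeV and $A_Y=0.1$. Then $\Delta_Y=5$ MeV and $\Delta\sigma/\sigma\simeq0.1\%$, comparable in size to the NP signal of Ref. [2] for $C^S_{LL}=0.01i$. In the same event sample, $A_\pi$ and $\langle\Omega\rangle$ are exactly zero.

In the second example, events in which the baryon reinteracts are vetoed, as suggested in Ref. [2]. We model this by a survival probability proportional to $\exp(\hat p'\cdot\vec r/\lambda)$, where $\vec r$ is the production point and $\lambda$ is the mean free path. Absorption of this kind polarises the struck nucleon, which is the Maris effect of knockout reactions [15]. Take closed $j$ subshells and neglect separation energies. To leading order in $1/\lambda$ and in the nucleon momentum,

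$$
\frac{\Delta\sigma}\sigma=-\frac{\zeta\,\langle\vec\ell\cdot\vec\sigma\rangle\sin\theta'}{6m_\tau\lambda},\qquad A_\pi=-\frac{m_\tau\langle\vec\ell\cdot\vec\sigma\rangle\sin\theta'}{12\lambda\;p'\cdot k'},\tag{15}
$$

where $\vec\ell$ is the orbital angular momentum and the average runs over the target neutrons.

For $^{12}$C with a filled $p_{3/2}$ shell, $\langle\vec\ell\cdot\vec\sigma\rangle=2/3$. With $\lambda=3$ fm, the two asymmetries are about $-0.03\%$ and $-0.02\%$. These are order-of-magnitude values, similar to the largest tensor signal in Ref. [2]. This particular term cancels in $^{16}$O, whereas Eq. (14) does not depend on shell structure.

A veto can therefore create a false signal in either observable, and the flavour-inclusive hypothesis of Sec. II cannot simply be dropped. Equation (6) describes what happens for any isotropic selection. The entire SM background to our asymmetries is then contained in the single function $\mathrm{Im}(D_V+D_A)$. If $D_V+D_A$ has phase $\phi$, and $m_d$ is neglected, the background imitates $\mathrm{Im}\,C^S_{LL}=-(m_\tau m_c/Q^2)\tan\phi$. For strangeness production, $m_s$ takes the place of $m_c$ in this scale.

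Real flavour tags have an efficiency $\epsilon_X$ that varies between states. If it is known and nowhere zero, weighting events by $1/\epsilon_X$ restores Eq. (4). Otherwise the error can be bounded. In the SM, subtracting a constant $c$ from $\epsilon_X$ leaves $F\mathcal P_{TT}$ unchanged, by Eq. (4). Since $|\mathcal P_{TT}|\le1$ for each final state,

$$
|A_\pi^{\rm SM}|\le\min_c\frac{\langle|\epsilon_X-c|\rangle}{2\langle\epsilon_X\rangle},\tag{16}
$$

with averages taken over the complete flavour sector. The flavour tag can also be omitted altogether, at the cost of diluting a flavour-specific signal.

## VI. Results

The numbers in this section are direct evaluations of the preceding formulas.

We first compare Eq. (7) with Ref. [2] in a simple limit. For a free neutron and a pointlike $V-A$ current, the spin-averaged traces give $D_V=D_A=2(M_Y^2-M^2)$ and $F=32ME\,(p'\cdot k')$, up to a common factor. To first order in $C^S_{LL}$, with $m_d=0$,

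$$
\mathcal P_{TT}=-\,\mathrm{Im}\,C^S_{LL}\;\frac{(M_Y^2-M^2)\,k_T}{2m_c\;p'\cdot k'} .\tag{17}
$$

The production is isotropic in the centre-of-mass frame. At $E=10$ GeV this gives $\langle k_T\rangle=0.69$ GeV and $\langle k_T^2\rangle=0.52\ \text{GeV}^2$. With $m_c=1.27$ GeV we find

$$
A_\pi=-0.105\;\mathrm{Im}\,C^S_{LL},\qquad\langle\Omega\rangle=-(11\ \text{MeV})\;\mathrm{Im}\,C^S_{LL}.\tag{18}
$$

The calculation of Ref. [2] for $^{16}$O, with lattice form factors, gives $\Delta\sigma/\sigma=-0.14\,\mathrm{Im}\,C^S_{LL}$. The sign and approximate size agree. For predictions with realistic form factors, or with tensor couplings, the nuclear polarisation computed there can be inserted in Eqs. (9) and (11), allowing for its opposite sign convention. Model errors then affect the size of the signal but not its SM zero.

We next compare the statistical cost of the two observables for ideal detection. We use $r=m_\rho^2/m_\tau^2=0.19$ and branching fractions of $10.8\%$ for $\pi\nu_\tau$ and $25.5\%$ for $\pi\pi^0\nu_\tau$. For any $\tau$ polarisation, Appendix B gives

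$$
\langle\Omega^2\rangle\le\tfrac3{35}\big(0.481\,k_T^2+0.459\ \text{GeV}^2\big).
$$

Let $N_\pi$ and $N_\Omega$ be the numbers of produced $\tau$ leptons needed to detect a small $\mathcal P_{TT}$ at one standard deviation, at fixed $k_T$. Then $N_\pi=4/(0.108\,\mathcal P_{TT}^2)$ and $N_\Omega=\langle\Omega^2\rangle/(0.255\,\langle\Omega\rangle^2)$, so that

$$
\frac{N_\Omega}{N_\pi}\le0.94+\frac{0.90\ \text{GeV}^2}{k_T^2}.\tag{19}
$$

At $k_T=1$ GeV, dispensing with all information about the lepton plane costs less than a factor of two in events.

The absolute requirement remains severe, as it is for $\Delta\sigma$. An asymmetry of $0.1\%$ calls for about $10^7$ produced $\tau$ leptons in the selected sample, whereas SHiP expects of order $10^4$ $\nu_\tau$ interactions in total [16].

## VII. Conclusions

We have constructed two CP-odd observables for $\nu_\tau$–nucleus scattering whose vanishing in the SM requires neither the impulse approximation nor the neglect of rescattering. The result covers all ten dimension-six operators, any unpolarised target and any neutrino spectrum. The two-pion observable needs only the beam direction and the visible $\tau$ decay products, and Eq. (11) gives its exact analysing power. For scalar couplings, Eq. (7) determines the signal from SM structure functions.

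The asymmetry about the neutrino–baryon plane lacks this protection. Elastic rescattering generates it even in a sample where our observables vanish. Rejecting reinteracting baryons introduces a background of its own, so these events should be kept.

Three limitations remain. The exact zero applies to flavour-inclusive samples, with departures governed by Eqs. (6) and (16). The detector response to the $\tau$ decay products must be mirror symmetric, or be corrected to be so. Finally, photon exchange between the $\tau$ and the hadrons can imitate $T$ violation, as it does in $\beta$ decay [17]. We have not calculated this effect, which is also omitted in Refs. [1,2] and would be needed for a precision measurement on heavy targets.

## Appendix A: Normal polarisation for scalar couplings

With $S=\bar cd$ and $S_5=\bar c\gamma_5d$, the amplitude is

$$
\bar u(k')\big[\gamma_\mu(V-A)^\mu+C_SS-C_PS_5\big]P_Lu(k).\tag{A1}
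$$

Between hadronic states, the QCD Ward identities give $q\cdot V=(m_c-m_d)S$ and $q\cdot A=(m_c+m_d)S_5$. The Dirac equation gives $q^\mu\bar u\gamma_\mu P_Lu=-m_\tau\bar uP_Lu$.

Let $J^\mu$ be the part of $(V-A)^\mu$ orthogonal to $q$. As is customary for semileptonic decays, we merge the remainder with the scalar terms. The amplitude becomes $\bar u(\gamma\cdot J+B)P_Lu$, where

$$
B=\left[C_S+\frac{m_\tau(m_c-m_d)}{Q^2}\right]S-\left[C_P+\frac{m_\tau(m_c+m_d)}{Q^2}\right]S_5 .\tag{A2}
$$

In the $\tau$ rest frame this amplitude equals

$$
\sqrt{2m_\tau|\vec k|}\;\chi_\sigma^\dagger\big(J^0+B+\vec\sigma\cdot\vec J\,\big)\chi_\nu,\qquad\chi_\nu\chi_\nu^\dagger=\tfrac12(1-\vec\sigma\cdot\hat k).\tag{A3}
$$

The spinor $\chi_\nu$ can be taken real because $k_y=0$. The $B^\dagger B$ term then gives a real density matrix and no $\mathcal P_y$.

For an isotropic selection, $\langle\!\langle J^{\mu\dagger}J^\nu\rangle\!\rangle$ is a combination of three tensors: the projections of $g^{\mu\nu}$ and $P^\mu P^\nu$ orthogonal to $q$, and $i\epsilon^{\mu\nu\alpha\beta}P_\alpha q_\beta$. Hermiticity makes their coefficients real. All correlators among $J^0$, $J^x$, $J^z$ and $iJ^y$ are therefore real. These four quantities multiply real matrices in Eq. (A3), so the $J^\dagger J$ term gives no $\mathcal P_y$ either.

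For the interference, covariance implies $\langle\!\langle B^\dagger J^\mu\rangle\!\rangle=a_1P^\mu+a_2q^\mu$. Parity removes the $S$–$A$ and $S_5$–$V$ products. By Eq. (5) and the Ward identities, $a_1$ is the square bracket in Eq. (6).

In the $\tau$ rest frame $\vec q=\vec k$, and

$$
\chi_\nu^\dagger\sigma_y\big(J^0+\vec\sigma\cdot\vec J\,\big)\chi_\nu=J^y-i(\vec J\times\hat k)_y .
$$

Since neither $P$ nor $q$ has a $y$ component,

$$
F\,\mathcal P_y=4\,\mathrm{Im}(a_1)\;m_\tau(\vec P\times\vec k)_y .\tag{A4}
$$

The factor $m_\tau(\vec P\times\vec k)_y$ is the determinant of the $(t,z,x)$ components of $k'$, $P$ and $k$. It is invariant under boosts in the $xz$ plane, and in the laboratory it equals $MEk_T$. This proves Eq. (6).

## Appendix B: Mean and variance of the two-pion observable

The map

$$
\tilde v^0=\frac{v\cdot h}{\sqrt s},\qquad\tilde v_\perp=v_\perp-\frac{v^+}{h^+}h_\perp,\qquad\tilde v^z=\sqrt s\,\frac{v^+}{h^+}-\frac{v\cdot h}{\sqrt s}\tag{B1}
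$$

preserves $v^2$ and brings $h$ to rest. Here $\perp$ denotes the $x$ and $y$ components, and we write $a_\perp\times b_\perp=a_xb_y-a_yb_x$. If $\hat n$ is the $\pi^-$ direction in this frame, Eq. (10) reads

$$
\Omega=n_z\,(h_\perp\times n_\perp).\tag{B2}
$$

Let $N=k'-h$ be the momentum of the decay neutrino, and set $K=k'-m_\tau\mathcal P$. The vector current is proportional to $(0,\hat n)$, so the $V-A$ decay density at fixed $s$ is

$$
W=2\,(\hat n\cdot\vec{\tilde N})(\hat n\cdot\vec{\tilde K})+N\cdot K .\tag{B3}
$$

A scalar form factor would add one term linear in $\hat n$ and one independent of it. Both integrate to zero against Eq. (B2). Its only effect is on the normalisation, at second order in isospin breaking.

Define $\xi=h^+/k'^+$ and $\kappa=h_\perp-\xi k'_\perp$. The two-body phase space for $\tau\to h\,\nu_\tau$ is uniform in $\xi\in[r,1]$ and in the azimuth of $\kappa$. The mass-shell conditions give

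$$
\kappa^2=m_\tau^2(1-\xi)(\xi-r).
$$

Let $e=(0,\hat y)$. Applying Eq. (B1) to $N$ and $e$, we obtain

$$
\tilde N_\perp=-\frac\kappa\xi,\qquad\tilde N^z=\sqrt s\,\frac{1-\xi}\xi-\frac{m_\tau^2-s}{2\sqrt s},\qquad\tilde e_\perp=\hat y,\qquad\tilde e^z=\frac{\kappa_y}{\sqrt s}.\tag{B4}
$$

The phase-space average of $W$ is spin independent. Using $\vec{\tilde k}{}'=\vec{\tilde N}$ and $\tilde N^0=(m_\tau^2-s)/(2\sqrt s)$, it is

$$
\overline W=\tfrac23(\tilde N^0)^2+\sqrt s\,\tilde N^0=\frac{m_\tau^2(1-r)(1+2r)}{6r}.\tag{B5}
$$

For the numerator we use $\overline{n_in_jn_kn_l}=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/15$. The average of $\Omega W$ over $\hat n$ is

$$
\tfrac2{15}\Big[\tilde N^z\,(h_\perp\times\tilde K_\perp)+\tilde K^z\,(h_\perp\times\tilde N_\perp)\Big].\tag{B6}
$$

By the reflection argument of Sec. III, only the part $-m_\tau\mathcal P_{TT}\,e$ of $K$ survives the remaining integrations. Since $h_\perp=\xi k_T\hat x+\kappa$, we have

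$$
h_\perp\times\hat y=\xi k_T+\kappa_x,\qquad h_\perp\times\tilde N_\perp=-k_T\kappa_y .
$$

Averaging Eq. (B6) over the azimuth of $\kappa$ therefore gives

$$
\frac{2m_\tau k_T\mathcal P_{TT}}{15}\left[\frac{\kappa^2}{2\sqrt s}-\xi\tilde N^z\right]=\frac{m_\tau^2k_T\mathcal P_{TT}}{15\sqrt r}\Big[(1-\xi)(\xi-r)+\xi(1-r)-2r(1-\xi)\Big].\tag{B7}
$$

The three terms in the last bracket have the $\xi$ averages $(1-r)^2/6$, $(1-r^2)/2$ and $-r(1-r)$. Their sum is $\frac23(1-r)^2$. Dividing by Eq. (B5) and averaging over production proves Eq. (11).

To bound the variance, fix $h$ and choose axis 1 along $h_\perp$ and axis 3 along $z$. Then $\Omega^2=h_\perp^2n_2^2n_3^2$. The density (B3) is a non-negative quadratic form $G_{ij}n_in_j$, so

$$
\langle n_2^2n_3^2\rangle=\frac{G_{11}+3G_{22}+3G_{33}}{35\,\mathrm{tr}\,G}\le\frac3{35}.\tag{B8}
$$

Now use the $\tau$ rest frame obtained from Eq. (B1) with $h\to k'$. There $\vec h$ is distributed as $1+\alpha\,\vec{\mathcal P}\cdot\hat h$, with $\alpha=(1-2r)/(1+2r)$ [14]. In terms of its polar angle $\vartheta$,

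$$
\xi=\tfrac12\big[1+r+(1-r)\cos\vartheta\big],\qquad|\kappa|=\tfrac12m_\tau(1-r)\sin\vartheta .
$$

The angular average is

$$
\langle h_\perp^2\rangle=\frac{1+r+r^2}3k_T^2+\frac{(1-r)^2}6m_\tau^2+\frac{\alpha(1-r^2)}6\,k_T\big(k_T\mathcal P_z+m_\tau\mathcal P_x\big).\tag{B9}
$$

Finally, $k_T|k_T\mathcal P_z+m_\tau\mathcal P_x|\le k_T\sqrt{k_T^2+m_\tau^2}\le k_T^2+m_\tau^2/2$. Setting $r=0.19$ gives the bound used in Sec. VI.

## Appendix C: Rescattering contributions to the baryon-plane asymmetry

In the $\tau$ rest frame, the four-vector $(0,\hat y')$ has time component $-u$ and a spatial part of length $\sqrt{1+u^2}$. Let $c$ be the cosine of the angle between this spatial part and the pion momentum. The pion lies above the plane when $c>-c_0$. The distribution of $c$ is $\frac12\big(1+c\,\mathcal P^{y'}/\sqrt{1+u^2}\big)$, and integrating it over the two regions gives Eq. (13).

For a pointlike $V-A$ current, with nucleon momentum $p$ and spin four-vectors $s_n$, $s_Y$ and $s_\tau$,

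$$
|\mathcal M|^2\propto\big[k\cdot(p-Ms_n)\big]\,\big[(p'-M_Ys_Y)\cdot(k'-m_\tau s_\tau)\big].\tag{C1}
$$

### 1. Elastic rescattering

The nucleon is unpolarised and at rest, and before rescattering $\hat p'=(-\sin\theta',0,\cos\theta')$. The second collision analyses the baryon spin, which amounts to setting $s_Y=(0,A_Y\,\hat p'\times\hat\delta)$ in Eq. (C1).

Write $L=p'-M_Ys_Y$. The event weight is $w=L\cdot k'$, and the $\tau$ polarisation satisfies

$$
w\,\mathcal P^\mu=m_\tau L^\mu-w\,k'^\mu/m_\tau .
$$

To first order in $\vec\delta$, the reconstructed normal is $\hat y'=\hat y+(\delta_y/k_T)\hat x$. Equation (13) then gives

$$
w\,\frac{\Delta\sigma}\sigma=\frac{m_\tau L^y}2+\delta_y\left[\frac{\zeta w}{m_\tau}+\frac{m_\tau L^x}{2k_T}\right].\tag{C2}
$$

On averaging over $\vec\delta$, we have $\langle\vec s_Y\rangle=0$, $\langle\delta_y\rangle=0$ and

$$
\langle\delta_y\vec s_Y\rangle=\Delta_Y\,\hat p'\times\hat y=-\Delta_Y(\cos\theta',0,\sin\theta').
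$$

With $\vec k'=\vec k-\vec p\,'$, it follows that

$$
\langle w\rangle=p'\cdot k',\qquad\langle\delta_yw\rangle=-M_Y\Delta_YE\sin\theta',\qquad\langle\delta_yL^x\rangle=M_Y\Delta_Y\cos\theta' .
$$

Substitution in Eq. (C2) proves Eq. (14). The polarisation normal to the true lepton plane is proportional to $\langle L^y\rangle=0$, in agreement with Eq. (4).

### 2. Absorption

Here we choose axes such that $\vec p\,'$ lies in the $xz$ plane with $p'_x<0$. Then $\hat y'=\hat y$ and $k'_y=p_y$.

Each occupied orbital is multiplied by $\exp(\hat p'\cdot\vec r/2\lambda)$. For closed subshells, rotational invariance and parity make the resulting momentum distribution even in $p_y$. They also force the nucleon polarisation $\vec s_n$ to lie along $\vec p\times\hat p'$.

The first factor of Eq. (C1) is thus $k\cdot p+MEs_n^z$, and its second term is the only part of the weight that is odd in $p_y$. Summing over the baryon spin gives

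$$
\mathcal P^\mu=\frac{m_\tau p'^\mu}{p'\cdot k'}-\frac{k'^\mu}{m_\tau}.
$$

To first order in $\vec p$, Eq. (13) becomes $\zeta p_y/m_\tau$. The component of $\mathcal P$ along $\vec k\times\vec k'$ becomes $m_\tau p_y/(p'\cdot k')$. Hence

$$
\frac{\Delta\sigma}\sigma=\frac\zeta{m_\tau}\langle p_y\sigma_z\rangle,\qquad A_\pi=\frac{m_\tau}{2\,p'\cdot k'}\langle p_y\sigma_z\rangle ,\tag{C3}
$$

where the averages are taken with the attenuated orbitals.

The attenuation factor commutes with $p_y$. In the unattenuated state, isotropy gives $\langle p_i\sigma_j\rangle=0$ for $i\ne j$ and $\langle r_ip_j\sigma_k\rangle=\epsilon_{ijk}\langle\vec\ell\cdot\vec\sigma\rangle/6$. To first order in $1/\lambda$, therefore,

$$
\langle p_y\sigma_z\rangle=-\frac{\sin\theta'}{6\lambda}\langle\vec\ell\cdot\vec\sigma\rangle ,\tag{C4}
$$

which proves Eq. (15).
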